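\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Et}{\mathrm{\acute{E}t}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ret}{\mathrm{r\acute{e}t}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}_{\mathrm{st}}}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Tscr}{\mathcal{T}}
\DeclareMathOperator{\Spec}{Spec}
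\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\title{Scheiderer motives and the sign sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elmanto and Shah that identifies motivic spectra in Scheiderer's $b$-topology, after $p$-completion, with $b$-sheaves of spectra with transfers. The comparison functor comes from the universal property of inverting the sign sphere. To glue Bachmann's \'etale and real \'etale rigidity theorems, we show that inverting $\rho$ on an \'etale motivic spectrum is the same as inverting the Euler class of the sign sphere. This holds integrally over any base, and it follows from Kummer theory on $\Gm$ over $\ZZ[\tfrac12]$. The proof uses neither semialgebraic topology nor a realization functor, and it needs no finiteness hypothesis.
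\end{abstract}

\paragraph{Mathematics Subject Classification 2020.} 14F42, 14F20, 55P91.

\tableofcontents

\section{Introduction}

\subsection{Motivation from algebraic geometry: inverting the class of $-1$}

Cox \cite{cox} showed that the mod $2$ \'etale cohomology of a real variety $X$ computes, in high degrees, the cohomology of $X(\RR)$. One reaches this range by inverting the Kummer class
\[ w=(-1)\in H^1_{\et}(X;\FF_2). \]
Scheiderer \cite{scheiderer} extended the theory to general schemes, with the real \'etale topos in the role of $X(\RR)$. His main tool is the {\bf $b$-topology}, in which a sieve covers if it covers for both the \'etale and the real \'etale topology. In the stable motivic category $\SH(X)$, the class $w$ is refined by the map $\rho:\one\to\Gm$ given by the unit $-1$. Bachmann \cite{bachmann-ret} proved that inverting $\rho$ imposes real \'etale descent.

\subsection{Motivation from algebraic topology: inverting the Euler class}

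The class $w$ is also the Euler class of the double cover $X[i]\to X$. From this side, its natural refinement is the inclusion $a:S^0\to S^\sigma$ of the poles into the sign sphere of the group $C_2$. Making $S^\sigma$ invertible turns naive $C_2$-spectra into genuine ones. Making $a$ invertible on a spectrum $M$ with $C_2$-action gives the Tate construction \cite{greenlees-may}:
\begin{equation}\label{eq:tate}
M^{tC_2}\simeq\colim_n\,(S^{n\sigma}\otimes M)^{hC_2}.
\end{equation}

\subsection{What is done in this paper?}

Elmanto and Shah \cite{es} joined these two pictures. They defined an $\infty$-category $\Sp^{C_2}_b(X)$ of $b$-sheaves of spectra with transfers along $X[i]\to X$, and identified it after $p$-completion with the $\infty$-category $\SH_b(X)$ of $b$-local motivic spectra. Their starting point, and ours, is a pair of rigidity theorems. We write $\omega$ for restriction of a motivic spectrum to the small site, and $\gamma$ for its left adjoint.

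\begin{theorem}[Bachmann]\label{thm:et}
If $p$ is invertible on $X$, then $\gamma:\Sp(\widehat X_{\et})\to\SH_{\et}(X)$ is an equivalence after $p$-completion.
\end{theorem}

\begin{theorem}[Bachmann]\label{thm:ret}
A motivic spectrum over $X$ is $\rho$-periodic if and only if it satisfies real \'etale descent. The functor $\omega$ is an equivalence from such motivic spectra to sheaves of spectra on the small real \'etale site. If $X$ is noetherian of finite dimension, the same holds with hyperdescent and hypersheaves.
\end{theorem}

These are \cite[Theorem 6.6]{bachmann-et} and \cite[Theorem 35]{bachmann-ret}, with the finiteness hypotheses removed in \cite[Theorems 3.1 and 4.2]{bachmann-remarks}. They describe the open and the closed part of $\SH_b(X)$. The problem is to determine how the two parts are glued.

In \cite{es}, the gluing is first determined over a real closed field, by means of a $C_2$-equivariant semialgebraic realization functor. This calls on triangulations, a monadicity theorem, and Huber's comparison of \'etale and semialgebraic cohomology. The general case is then reduced to that one by base change. Separately, the comparison functor is assembled from a recollement theorem for Mackey objects and a lax monoidal Tate construction in families. We are not aware of another proof in the literature. We replace all of these steps by inverting $S^\sigma$ and answering the following question.

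\begin{question}
When do the two refinements $\rho$ and $a$ of the class $w$ define the same localization?
\end{question}

\subsection{Main results}

They do so on every \'etale motivic spectrum.

\begin{theorem}[Theorem~\ref{thm:tate}]\label{thm:intro-tate}
Let $X$ be a scheme with $\tfrac12\in\mathcal O_X$ and let $E\in\SH_{\et}(X)$. Then $E[\rho^{-1}]\simeq E[a^{-1}]$ in $\SH(X)$, and for $U\in\Sm_X$ there is a natural equivalence
\[ E[\rho^{-1}](U)\simeq E(U[i])^{tC_2}. \]
\end{theorem}

For $p$-complete objects over a real closed field, this is the description of the Tate construction in \cite[Theorem 1.11]{es}. From it we deduce the main theorem of that paper, \cite[Theorems 1.12 and 5.8]{es}, without its assumption that $X$ be locally $p$-\'etale finite.

\begin{theorem}\label{thm:main}
The functors $\gamma:\Sp(\widehat X_b)\to\SH_b(X)$ extend uniquely to a strong symmetric monoidal transformation
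\[ C:\Sp^{C_2}_b\Rightarrow\SH_b \]
of functors $\Sch[\tfrac12]^{\mathrm{op}}\to\CAlg(\PrL)$. If a prime $p$ is invertible on $X$, then $C_X$ is an equivalence after $p$-completion.
\end{theorem}

We construct $C$ in \S\ref{sec:sign}, prove Theorem~\ref{thm:intro-tate} in \S\ref{sec:tate}, and finish the proof of Theorem~\ref{thm:main} in \S\ref{sec:main}.

\begin{remark}\label{rem:models}
Two descriptions of $\Sp^{C_2}_b(X)$ are used interchangeably in \cite[Definition 3.18]{es}. One starts from the $b$-topos of $X$, and we take it as the definition. The other starts from the \'etale topos of $X[i]$ with its involution. Appendix~\ref{app} checks that they agree after $p$-completion, tensor products included, under the finiteness hypothesis of \cite{es}. It also shows that for general $X$ only the first can support the functor $C_X$. The proof of Theorem~\ref{thm:main} does not use the appendix.
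\end{remark}

\begin{remark}
Several ingredients are borrowed. The invertibility of the motivic sign sphere goes back to Hu \cite{hu}, and Heller and Ormsby \cite{heller-ormsby} used it to define the comparison functor over a field. The relation between genuine stabilization and inversion of representation spheres is known in much greater generality \cite{nardin-thesis,cnossen}; we prove the case we need. We show that $\rho$ is invertible by finding a retraction, as Bachmann does in \cite[Proposition 29]{bachmann-ret}. Over $\RR$ and after completion, $\rho$ and $a$ have been compared by Behrens and Shah \cite{behrens-shah} and by Burklund, Hahn and Senger \cite{bhs}.
\end{remark}

\subsection{Conventions and notation}\label{sec:conv}

\begin{enumerate}
\item All schemes are quasicompact and quasiseparated over $B=\Spec\ZZ[\tfrac12]$. They form the category $\Sch[\tfrac12]$. The sites $\Et_X\subset\Sm_X$ consist of finitely presented $X$-schemes. We write $\pi:X[i]\to X$ for the projection and $g$ for its involution.

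\item Let $\tau\in\{\et,\ret,b\}$. A presheaf of spectra is {\bf $\tau$-acyclic} if its homotopy presheaves have zero $\tau$-sheafification. A {\bf $\tau$-equivalence} is a map with $\tau$-acyclic fiber. A {\bf $\tau$-hypersheaf} is a presheaf right orthogonal to the $\tau$-acyclic ones. The $\tau$-hypersheaves on $\Et_X$ form $\Sp(\widehat X_\tau)$. By the definition of $b$, a presheaf is $b$-acyclic if and only if it is both $\et$-acyclic and $\ret$-acyclic.

\item For $E\in\SH(X)$ and $U\in\Sm_X$, put $E(U)=\map(\Sigma^\infty_+U,E)$. This functor of $E$ preserves colimits \cite[Appendix C]{hoyois-trace}. We say that $E$ is {\bf $\rho$-periodic} if $\rho\otimes E$ is an equivalence. The full subcategory $\SH_\tau(X)$ consists of those $E$ for which all the presheaves $(\Gm^{\otimes q}\otimes E)(-)$ are $\tau$-hypersheaves. The localizations $L_\tau$ are symmetric monoidal, and so is $\gamma:\Sp(\widehat X_\tau)\to\SH_\tau(X)$, naturally in $X$.

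\item $\PrL$ is the $\infty$-category of stable presentable $\infty$-categories. A map $f$ is a {\bf $p$-equivalence} if $f/p$ is an equivalence, and $p$-completion is the localization at these maps. Thus an adjunction becomes an equivalence after $p$-completion exactly when its unit and counit are $p$-equivalences.

\item\label{it:postnikov} Let $F$ be a hypersheaf of spectra on a site whose objects all have cohomological dimension $\leq d$ for the homotopy sheaves of $F$. Then $F\simeq\lim_n\tau_{\leq n}F$, and if $F$ is $n$-connective its spectra of sections are $(n-d)$-connective. See \cite[Proposition 2.10]{clausen-mathew} and \cite[Lemma 2.7]{bachmann-et}.
\end{enumerate}

\section{Genuine stabilization and the sign sphere}\label{sec:sign}

In this section we show that adjoining transfers to $b$-sheaves amounts to inverting one object. The comparison functor, its monoidal structure and its naturality then come from a universal property.

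\subsection{The sign sphere}

Let $\Cscr(X)$ be $\SH(X)$, $\SH_b(X)$, or the $\infty$-category of $b$-hypersheaves of spectra on $\Et_X$ or on $\Sm_X$. In each case $\pi^*:\Cscr(X)\to\Cscr(X[i])$ has a left adjoint $\pi_\sharp$, which sends $\Sigma^\infty_+V$ to $\Sigma^\infty_+V$. It satisfies the projection and base change formulas
\begin{equation}\label{eq:sharp}
\pi_\sharp(Y\otimes\pi^*E)\simeq\pi_\sharp Y\otimes E,\qquad \pi^*\pi_\sharp Y\simeq Y\oplus g^*Y.
\end{equation}

\begin{definition}
The {\bf sign sphere} $S^\sigma$ and its {\bf Euler class} $a$ are defined by the cofiber sequence
\[ \pi_\sharp\pi^*\one\longrightarrow\one\xrightarrow{\ a\ }S^\sigma. \]
Put $S^{n\sigma}=(S^\sigma)^{\otimes n}$ and $E[a^{-1}]=\colim_n S^{n\sigma}\otimes E$, with transition maps given by $a$. We call $E$ {\bf $a$-periodic} if $\pi^*E\simeq0$.
\end{definition}

By \eqref{eq:sharp} we have $\pi^*S^\sigma\simeq S^1$ and $\pi^*a\simeq0$. The next lemma is the usual isotropy separation, and it uses nothing beyond \eqref{eq:sharp}.

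\begin{lemma}\label{lem:isotropy}
The map $E\to E[a^{-1}]\simeq E\otimes\one[a^{-1}]$ is a smashing localization onto the $a$-periodic objects. In particular, $\pi^*$ and $(-)[a^{-1}]$ are jointly conservative.
\end{lemma}

\begin{proof}
Since $\pi^*a\simeq0$, the object $E[a^{-1}]$ is $a$-periodic. The fiber of $E\to E[a^{-1}]$ is built by extensions and colimits from the objects $\pi_\sharp\pi^*(S^{n\sigma}\otimes E)$. These have no nonzero maps to $a$-periodic objects.
\end{proof}

\begin{lemma}[cf.\ {\cite[\S2]{scheiderer}}]\label{lem:b}
Over $X[i]$, the $b$-topology is the \'etale topology. A $b$-hypersheaf on $\Et_X$ or $\Sm_X$ is $a$-periodic if and only if it is a $\ret$-hypersheaf. Hence $(-)[a^{-1}]\simeq L_{\ret}$ on $\Sp(\widehat X_b)$ and on $\SH_b(X)$.
\end{lemma}

\begin{proof}
An $X[i]$-scheme has empty real spectrum, so every sieve on it is $\ret$-covering. This gives the first claim, and shows that $\ret$-hypersheaves are $a$-periodic. Conversely, let $F$ be $a$-periodic and let $P$ be a $\ret$-acyclic presheaf. Then $(L_bP)[a^{-1}]$ is $\ret$-acyclic. It is also $\et$-acyclic, because it vanishes over the \'etale cover $X[i]$. So it is zero, and
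\[ \map(P,F)\simeq\map((L_bP)[a^{-1}],F)\simeq0. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:invertible}
The object $S^\sigma$ is invertible in $\SH(X)$, and $S^\sigma\otimes-$ preserves each subcategory $\SH_\tau(X)$.
\end{lemma}

\begin{proof}
As $\pi$ is smooth and proper, $\pi_\sharp\one$ is dualizable \cite[Corollary 6.13]{hoyois-sixops}. Hence so is $S^\sigma$. The symmetric monoidal functors $\pi^*$ and $(-)[a^{-1}]$ send $S^\sigma$ to $S^1$ and to the unit. Both therefore invert the evaluation map $S^\sigma\otimes(S^\sigma)^\vee\to\one$, which is then an equivalence by Lemma~\ref{lem:isotropy}. Finally, $S^\sigma\otimes-$ is the internal hom out of $(S^\sigma)^\vee$, so it preserves the local objects of any symmetric monoidal localization.
\end{proof}

\subsection{Inverting the sign sphere}

We recall two results of Robalo \cite[Proposition 2.9 and Corollary 2.22]{robalo}. Let $\Cscr$ be presentably symmetric monoidal and let $L\in\Cscr$. There is an initial commutative $\Cscr$-algebra $\Cscr[L^{-1}]$ in which $L$ is invertible, and its modules form the full subcategory of $\Cscr$-modules on which $L$ acts invertibly. If the cyclic permutation of $L^{\otimes3}$ is homotopic to the identity, then $\Cscr[L^{-1}]$ is the limit of the tower of copies of $\Cscr$ along $\underline{\mathrm{Hom}}(L,-)$.

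\begin{construction}\label{con:C}
Put $\Dscr(X)=\Sp(\widehat X_b)[(S^\sigma)^{-1}]$, and write
\[ \Fr:\Sp(\widehat X_b)\rightleftarrows\Dscr(X):u \]
for the canonical adjunction. By Lemma~\ref{lem:invertible}, $\gamma$ extends uniquely along $\Fr$ to a morphism
\[ C_X:\Dscr(X)\to\SH_b(X) \]
in $\CAlg(\PrL)$. The sign sphere is pulled back from $B$, so $\Dscr(X)$ is the pushout $\Sp(\widehat X_b)\otimes_{\Sp(\widehat B_b)}\Dscr(B)$ and $C_X$ is induced by $\gamma$ and $C_B$. Thus $\Dscr$ is a functor of $X$ and $C$ is a natural transformation.
\end{construction}

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item $\Dscr(X)$ is the limit of the tower of copies of $\Sp(\widehat X_b)$ along $\Omega^\sigma=\underline{\mathrm{Hom}}(S^\sigma,-)$. The projections are $u(S^{m\sigma}\otimes-)$ for $m\geq0$.
\item $\Dscr(X[i])\simeq\Sp(\widehat{X[i]}_{\et})$, and $\pi^*:\Dscr(X)\to\Dscr(X[i])$ has the left adjoint $\Fr\circ\pi_\sharp$, which satisfies \eqref{eq:sharp}. In particular, Lemma~\ref{lem:isotropy} holds in $\Dscr(X)$.
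\item $\Fr$ restricts to an equivalence from $\Sp(\widehat X_{\ret})$ to the $a$-periodic objects of $\Dscr(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $T\mapsto(T\times X[i])/C_2$ from finite $C_2$-sets to $\Et_X$ preserves finite products and coproducts. It induces a symmetric monoidal left adjoint from pointed $C_2$-spaces to $\Sp(\widehat X_b)$, which sends the topological sign sphere to $S^\sigma$. The cyclic permutation of $S^{3\sigma}$ is therefore homotopic to the identity, since $\mathrm{SO}(3)$ is connected. This proves (1).

Next consider the two adjunctions
\[ \pi_\sharp:\Sp(\widehat{X[i]}_{\et})\rightleftarrows\Sp(\widehat X_b):\pi^*,\qquad (-)[a^{-1}]:\Sp(\widehat X_b)\rightleftarrows\Sp(\widehat X_{\ret}):\mathrm{incl}. \]
By \eqref{eq:sharp} and Lemmas~\ref{lem:isotropy} and~\ref{lem:b}, they are adjunctions of $\Sp(\widehat X_b)$-modules in $\PrL$. Extend scalars to $\Dscr(X)$. This does not change $\Sp(\widehat{X[i]}_{\et})$ or $\Sp(\widehat X_{\ret})$, on which $S^\sigma$ already acts invertibly. We obtain (2) and (3).
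\end{proof}

\subsection{Comparison with Mackey functors}

We recall the definitions of \cite{nardin} for the group $C_2$. A {\bf $C_2$-$\infty$-category} $\underline\Cscr$ is a presheaf of $\infty$-categories on the orbit category. It amounts to a functor $\pi^*:\Cscr\to\Cscr^e$ that is invariant under a $C_2$-action on $\Cscr^e$. Suppose that $\Cscr$ and $\Cscr^e$ are stable. Then $\underline\Cscr$ has finite $C_2$-colimits and $C_2$-limits if $\pi^*$ has adjoints $\pi_\sharp\dashv\pi^*\dashv\pi_*$ satisfying base change. In that case there is a norm map $\pi_\sharp\to\pi_*$, which $\pi^*$ sends to the identity of $\id\oplus g^*$. One calls $\underline\Cscr$ {\bf $C_2$-stable} if the norm map is an equivalence.

Any $\underline\Cscr$ with finite $C_2$-limits has a {\bf $C_2$-stabilization}, which may be modeled by Mackey functors. It is the terminal $C_2$-stable $C_2$-$\infty$-category equipped with a $C_2$-left-exact functor to $\underline\Cscr$ \cite[Theorem 7.4]{nardin}.

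\begin{definition}[{\cite[Definition 3.18 and Remark 3.19]{es}}]\label{def:transfers}
The $\infty$-category $\Sp^{C_2}_b(X)$ of {\bf $b$-sheaves of spectra with transfers} is the value at $C_2/C_2$ of the $C_2$-stabilization of
\[ \underline{\widehat X}_b=\bigl(\pi^*:\widehat X_b\to\widehat{X[i]}_{\et}\bigr), \]
where the two terms are the hypercomplete $\infty$-topoi of the small sites.
\end{definition}

\begin{proposition}\label{prop:mackey}
There is an equivalence $\Sp^{C_2}_b(X)\simeq\Dscr(X)$, natural in $X$, under which $u$ is the functor that forgets transfers.
\end{proposition}

This equivalence gives $\Sp^{C_2}_b(X)$ its tensor product. The proof rests on the following criterion.

\begin{lemma}\label{lem:stable}
Let $\underline\Cscr$ have stable values and finite $C_2$-limits and $C_2$-colimits. Then $\underline\Cscr$ is $C_2$-stable if and only if the adjoint functors
\[ \Sigma^\sigma=\cofib(\pi_\sharp\pi^*\to\id),\qquad\Omega^\sigma=\fib(\id\to\pi_*\pi^*) \]
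are inverse equivalences of $\Cscr$.
\end{lemma}

\begin{proof}
Write $a:\id\to\Sigma^\sigma$ for the canonical map, and let $Z$ denote any object with $\pi^*Z\simeq0$. Then $a_Z$ is an equivalence and $\map(Z,\pi_*Y)\simeq0$ for all $Y$.

Suppose that $\Sigma^\sigma$ is an equivalence. The map $a_{\pi_\sharp Y}$ is zero, because $\pi_\sharp\pi^*\pi_\sharp Y\to\pi_\sharp Y$ has a section. So any $f:Z\to\pi_\sharp Y$ satisfies $\Sigma^\sigma f\circ a_Z\simeq a_{\pi_\sharp Y}\circ f\simeq0$, and hence $f\simeq0$. Now let $Z$ be the fiber of the norm map $\pi_\sharp Y\to\pi_*Y$. We get $\map(Z,Z)\simeq0$, so $Z\simeq0$.

Conversely, suppose that $\pi_\sharp\simeq\pi_*$. For any $W\in\Cscr$, the composite
\[ \map(Z,W)\longrightarrow\map(\Sigma^\sigma Z,\Sigma^\sigma W)\xrightarrow[\simeq]{\ a_Z^*\ }\map(Z,\Sigma^\sigma W) \]
is composition with $a_W$. Its fiber is $\map(Z,\pi_\sharp\pi^*W)\simeq0$. Thus the fiber $N$ of the unit $W\to\Omega^\sigma\Sigma^\sigma W$ satisfies $\map(Z,N)\simeq0$. The functor $\pi^*$ carries $\Sigma^\sigma\dashv\Omega^\sigma$ to $\Sigma\dashv\Omega$, so $\pi^*N\simeq0$. Taking $Z=N$ gives $N\simeq0$. The dual argument treats the counit.
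\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mackey}]
Let $\underline\Cscr$ be the fiberwise stabilization of $\underline{\widehat X}_b$, and let $\underline\Dscr=(\Dscr(X)\to\Dscr(X[i]))$. By Lemma~\ref{lem:D}, $\underline\Dscr$ is the limit of the tower of copies of $\underline\Cscr$ along $\Omega^\sigma$. It is $C_2$-stable by Lemma~\ref{lem:stable}; the base change formula for $\pi_*$ is adjoint to the one for $\pi_\sharp$.

Let $\underline\Tscr$ be $C_2$-stable. The functor $\Omega^\sigma$ is a finite $C_2$-limit, so it commutes with $C_2$-left-exact functors. On $\Fun^{\mathrm{lex}}_{C_2}(\underline\Tscr,\underline\Cscr)$, postcomposition with $\Omega^\sigma$ thus agrees with precomposition, which is an equivalence by Lemma~\ref{lem:stable}. Therefore
\[ \Fun^{\mathrm{lex}}_{C_2}(\underline\Tscr,\underline\Dscr)\simeq\lim_{\Omega^\sigma}\Fun^{\mathrm{lex}}_{C_2}(\underline\Tscr,\underline\Cscr)\simeq\Fun^{\mathrm{lex}}_{C_2}(\underline\Tscr,\underline\Cscr)\simeq\Fun^{\mathrm{lex}}_{C_2}(\underline\Tscr,\underline{\widehat X}_b), \]
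where the last step is the universal property of fiberwise stabilization. So $\Omega^\infty u$ exhibits $\underline\Dscr$ as the $C_2$-stabilization. This functor is natural for pushforward in $X$, because its left adjoint is natural for pullback. Hence the equivalence is natural.
\end{proof}

\section{\'Etale motivic spectra and the $C_2$-Tate construction}\label{sec:tate}

Throughout this section, $(-)[a^{-1}]$ and $(-)[\rho^{-1}]$ are formed in $\SH(X)$, where colimits are computed sectionwise.

\begin{theorem}\label{thm:tate}
Let $E\in\SH_{\et}(X)$. Then $E[a^{-1}]$ is $\rho$-periodic. Moreover $E[a^{-1}]\simeq E[\rho^{-1}]$, and its value on $U\in\Sm_X$ is $E(U[i])^{tC_2}$.
\end{theorem}

We first compute the sections.

\begin{lemma}\label{lem:sections}
For $E\in\SH_{\et}(X)$, the map $E(U)\to E[a^{-1}](U)$ is identified with the canonical map $E(U[i])^{hC_2}\to E(U[i])^{tC_2}$, naturally in $E$ and $U$.
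\end{lemma}

\begin{proof}
By \eqref{eq:sharp}, the spectrum $(\pi_\sharp\pi^*E)(U[i])$ is a sum of two copies of $E(U[i])$, and the involution of $U[i]$ exchanges them. So it is the induced object $C_{2+}\otimes E(U[i])$, and the counit is the fold map. Taking cofibers and iterating, we get equivariant equivalences
\[ (S^{n\sigma}\otimes E)(U[i])\simeq S^{n\sigma}\otimes E(U[i]) \]
compatible with $a$. By Lemma~\ref{lem:invertible}, $S^{n\sigma}\otimes E$ satisfies \'etale descent. Its value on $U$ is therefore $(S^{n\sigma}\otimes E(U[i]))^{hC_2}$. Take the colimit over $n$ and apply \eqref{eq:tate}.
\end{proof}

The next lemma is the only computation in the proof. It says that the Tate construction does not distinguish $\Gm$ from the two points $\pm1$. For a spectrum $M$, let $\Gamma(-;M)$ be the constant \'etale hypersheaf on $\Sm_B$ with value $M$. Let $\Sph$ be the sphere spectrum, and write $T=\Spec\ZZ[\tfrac12,t^{\pm1}]$ for the scheme $\Gm$ over $B$.

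\begin{lemma}\label{lem:kummer}
Restriction to $t=1$ and $t=-1$ gives an equivalence
\[ \Gamma(T[i];\Sph)^{tC_2}\xrightarrow{\ \simeq\ }\Gamma(B[i];\Sph)^{tC_2}\times\Gamma(B[i];\Sph)^{tC_2}. \]
\end{lemma}

\begin{proof}
Let $K(M)$ be the fiber of $\Gamma(T[i];M)\to\Gamma(B[i];M)^{\times2}$. This is an exact functor from spectra to spectra with $C_2$-action. We show that $K(M)^{tC_2}\simeq0$ for $M=\FF_2$, $\ZZ$ and $\Sph$ in turn.

For $U\in\Sm_B$, the double cover $U[i]\to U$ has class $w=(-1)$. By \eqref{eq:tate} and the Thom isomorphism,
\[ \pi_{-*}\,\Gamma(U[i];\FF_2)^{tC_2}\cong H^*_{\et}(U;\FF_2)[w^{-1}]. \]
By homotopy invariance and the Gysin sequence, $H^*_{\et}(T;\FF_2)$ is free over $H^*_{\et}(B;\FF_2)$ on $1$ and the Kummer class $(t)$. In this basis, restriction to $t=1$ and $t=-1$ has the matrix
\[ \begin{pmatrix}1&0\\1&w\end{pmatrix}, \]
which is invertible once $w$ is. Hence $K(\FF_2)^{tC_2}\simeq0$.

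It follows that $2$ acts invertibly on $K(\ZZ)^{tC_2}$. But this is a module over $\ZZ^{tC_2}$, and $\pi_0\ZZ^{tC_2}=\ZZ/2$. So $K(\ZZ)^{tC_2}\simeq0$.

The positive stable stems are finite, so $\tau_{\leq n}\Sph$ lies in the thick subcategory generated by $\ZZ$. Hence $K(\tau_{\leq n}\Sph)^{tC_2}\simeq0$. If we put $K_n=K(\tau_{>n}\Sph)$ for $n\geq0$, the tower $\{K_n^{tC_2}\}$ is therefore constant with value $K(\Sph)^{tC_2}$.

A scheme $V$ of finite type over $\ZZ$ with no orderable residue field has cohomological dimension $\leq2\dim V+1$ for torsion sheaves \cite[Th\'eor\`eme X.6.2]{sga4}. This gives the bound $5$ on the small \'etale sites of $T[i]$ and $B[i]$. By \S\ref{sec:conv}(\ref{it:postnikov}), the connectivity of $K_n$ tends to infinity, and so does that of $(K_n)_{hC_2}$. Thus $\lim_n(K_n)_{hC_2}\simeq0$ and $\lim_nK_n^{hC_2}\simeq(\lim_nK_n)^{hC_2}\simeq0$. As in \cite[Lemma I.2.6]{nikolaus-scholze}, the norm cofiber sequence gives $K(\Sph)^{tC_2}\simeq\lim_nK_n^{tC_2}\simeq0$.
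\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tate}]
The object $E$ is a module over the commutative algebra $A=L_{\et}\one$ in $\SH(X)$. So $E[a^{-1}]$ is a module over $A[a^{-1}]$, and for the first claim it suffices to treat $E=A$.

The presheaf $U\mapsto A(U\times_BX)$ is an \'etale hypersheaf on $\Sm_B$, and the unit of $A$ gives a map to it from $\Gamma(-;\Sph)$. By Lemma~\ref{lem:sections}, we obtain maps
\[ \Gamma(U[i];\Sph)^{tC_2}\longrightarrow A[a^{-1}](U\times_BX) \]
that are natural in $U$ and send $1$ to $1$. Lemma~\ref{lem:kummer} then provides a class in $\pi_0A[a^{-1}](T\times_BX)$ that restricts to $0$ at $t=1$ and to $1$ at $t=-1$. This class defines a map $e:\Gm\to A[a^{-1}]$ such that $e\circ\rho$ is the unit.

In $A[a^{-1}]$-modules, $\rho$ is thus a map $\one\to L$ to an invertible object with a left inverse $e$. Such a map is an equivalence (cf.\ \cite[Lemma 30]{bachmann-ret}). Indeed, $\rho e$ is the composite
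\[ L\xrightarrow{\rho\otimes L}L\otimes L\xrightarrow{\text{swap}}L\otimes L\xrightarrow{e\otimes L}L. \]
The swap is multiplication by a unit of $\pi_0\mathrm{End}(\one)$, since $L\otimes L$ is invertible. So $\rho e$ is multiplication by that unit. This proves that $E[a^{-1}]$ is $\rho$-periodic.

On the other hand, $E[\rho^{-1}]$ vanishes on $X[i]$-schemes by Theorem~\ref{thm:ret}, so it is $a$-periodic. Hence $E[a^{-1}]\simeq E[a^{-1},\rho^{-1}]\simeq E[\rho^{-1}]$. The last claim is Lemma~\ref{lem:sections}.
\end{proof}

\section{Rigidity for Scheiderer motives}\label{sec:main}

We now show that the right adjoint of $C_X$ commutes with inverting $a$, from which Theorem~\ref{thm:main} follows formally. First we put Theorem~\ref{thm:ret} in hypercomplete form, by the argument used for the \'etale topology in \cite[Theorem 3.1]{bachmann-remarks}.

\begin{lemma}\label{lem:hyper}
The adjunction $\gamma:\Sp(\widehat X_{\ret})\rightleftarrows\SH_{\ret}(X):\omega$ is an equivalence. If $M\in\SH(X)$ is $\rho$-periodic, then $\omega M\to\omega L_{\ret}M$ is a $\ret$-equivalence of presheaves.
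\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ret}, $\omega$ is fully faithful, so it is enough to show that $\gamma$ is conservative. It commutes with pullback to real closed fields, and over these it is an equivalence. The pullbacks of a hypersheaf to real closed fields are its stalks \cite[\S3.7]{scheiderer}, and these detect whether it is zero.

The equivalence of Theorem~\ref{thm:ret} thus carries the reflective subcategory $\SH_{\ret}(X)$ onto the hypersheaves. So it commutes with the two reflections, which is the second claim.
\end{proof}

\begin{proposition}\label{prop:glue}
For every $E\in\SH_b(X)$, the functor $\omega:\SH_b(X)\to\Sp(\widehat X_b)$ preserves the colimit of
\[ E\xrightarrow{\ a\ }S^\sigma\otimes E\xrightarrow{\ a\ }S^{2\sigma}\otimes E\xrightarrow{\ a\ }\cdots. \]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:invertible}, the terms of this sequence may be computed in $\SH(X)$. Let $M$ be its colimit there. Then $\omega M$ is the colimit of the presheaves $\omega(S^{n\sigma}\otimes E)$. The colimit in $\SH_b(X)$ is $L_bM$, which is $L_{\ret}M$ by Lemma~\ref{lem:b}. So we must show that $\omega M\to\omega L_{\ret}M$ is a $b$-equivalence. It is an $\et$-equivalence, because both sides vanish over $X[i]$. By Lemma~\ref{lem:hyper}, it remains to see that $M$ is $\rho$-periodic.

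Let $N=\fib(E\to L_{\et}E)$, an object of $\SH_b(X)$. The two topologies agree over $X[i]$, so $\pi^*N\simeq0$. By Lemma~\ref{lem:b}, $N$ lies in $\SH_{\ret}(X)$, and so it is $\rho$-periodic. Inverting $a$ in $\SH(X)$ gives a fiber sequence
\[ N\longrightarrow M\longrightarrow(L_{\et}E)[a^{-1}], \]
whose last term is $\rho$-periodic by Theorem~\ref{thm:tate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Construction~\ref{con:C} together with Proposition~\ref{prop:mackey}. Let $R_X$ be the right adjoint of $C_X$, so that $uR_X\simeq\omega$. We make three observations about the adjunction $C_X\dashv R_X$.

\begin{enumerate}
\item \emph{It commutes with $\pi^*$.} The exchange map $\pi_\sharp C_{X[i]}\to C_X\pi_\sharp$ is an equivalence on the generators $\Sigma^\infty_+V$ by Lemma~\ref{lem:D}(2), and hence on all objects. Passing to right adjoints gives $\pi^*R_X\simeq R_{X[i]}\pi^*$. So $\pi^*$ carries the unit and counit to those of
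\[ \gamma:\Sp(\widehat{X[i]}_{\et})\rightleftarrows\SH_{\et}(X[i]):\omega. \]

\item \emph{It is an equivalence on $a$-periodic objects.} Both functors preserve these objects by (1). By Lemmas~\ref{lem:b} and~\ref{lem:D}(3), the restricted adjunction is the equivalence of Lemma~\ref{lem:hyper}.

\item \emph{It commutes with $(-)[a^{-1}]$.} This is clear for $C_X$. Since $S^\sigma$ is invertible, $R_X$ commutes with $S^\sigma\otimes-$, compatibly with $a$. So we need the cocone
\[ \{R_X(S^{n\sigma}\otimes E)\}_n\longrightarrow R_X(E[a^{-1}]) \]
to be a colimit for each $E\in\SH_b(X)$. Its image under the projection $u(S^{m\sigma}\otimes-)$ is a colimit, by Proposition~\ref{prop:glue} applied to $S^{m\sigma}\otimes E$. This suffices, because by Lemma~\ref{lem:D}(1) a mapping space in $\Dscr(X)$ is the limit of the mapping spaces between the projections.
\end{enumerate}

Let $N$ be the cofiber of the unit or the counit at some object. By (2) and (3), $N[a^{-1}]\simeq0$. If $p$ is invertible on $X$, then $\pi^*N/p\simeq0$ by (1) and Theorem~\ref{thm:et}. Lemma~\ref{lem:isotropy} now gives $N/p\simeq0$.
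\end{proof}

\appendix

\section{Two models for $b$-sheaves with transfers}\label{app}

This appendix justifies Remark~\ref{rem:models}. For a $b$-hypersheaf $F$ on $\Et_X$, let $\nu^*F$ be the $\ret$-hypersheafification of $U\mapsto F(U[i])$, with its $C_2$-action. This is the pullback along Scheiderer's morphism from the real \'etale topos of $X$ to the \'etale topos of $X[i]$. It depends only on $L_{\et}F$. There are lax symmetric monoidal transformations
\begin{equation}\label{eq:kappa}
L_{\ret}F\xrightarrow{\ \kappa_F\ }(\nu^*F)^{hC_2}\longrightarrow(\nu^*F)^{tC_2}=\Theta^{\Tate}F,
\end{equation}
compatible with the exchange maps for pullback in $X$.

As a symmetric monoidal $\infty$-category, the second model of \cite[\S2.4 and Construction 5.7]{es} is the right-lax limit $\Escr(X)$ of $\Theta^{\Tate}:\Sp(\widehat X_{\et})\to\Sp(\widehat X_{\ret})$. Its objects are triples $(F,Z,\alpha:Z\to\Theta^{\Tate}F)$. Colimits, tensor products and pullback in $X$ are computed on $F$ and $Z$ separately.

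Of the condition that $X$ be locally $2$-\'etale finite \cite[Definition 5.8]{bachmann-et}, we use only the following consequence: $X$ has an \'etale cover by schemes $X'$ such that $\cd_2$ is bounded on $\Et_{X'}$.

\begin{proposition}\label{prop:models}
There is a morphism $Q_X:\Sp^{C_2}_b(X)\to\Escr(X)$ in $\CAlg(\PrL)$, natural in $X$. It is an equivalence if $X$ is locally $2$-\'etale finite. For odd $p$ and any $X$, it is an equivalence after $p$-completion.
\end{proposition}

In particular, Theorem~\ref{thm:main} gives a natural symmetric monoidal equivalence $\Escr(X)^\wedge_p\simeq\SH_b(X)^\wedge_p$ whenever $X$ is locally $p$-\'etale finite and $p$ is invertible on $X$.

\begin{lemma}\label{lem:kappa}
Let $F\in\Sp(\widehat X_{\et})$. If $2$ acts invertibly on $F$, or if $X$ is locally $2$-\'etale finite, then $\kappa_F$ is an equivalence.
\end{lemma}

\begin{proof}
Since $F(U)\simeq F(U[i])^{hC_2}$, the claim is that $L_{\ret}$ commutes with these homotopy fixed points. If $2$ acts invertibly, they are homotopy orbits and the claim holds. It also holds if $F$ is bounded above. Indeed, $L_{\ret}$ is $t$-exact, and in each range of degrees the fixed points are then a finite limit over a skeleton of $BC_2$.

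Now let $X$ be locally $2$-\'etale finite. Replacing $F$ by $\fib(F\to F[\tfrac12])$, we may assume that its homotopy sheaves are $2$-primary torsion. The claim is $\ret$-local on $X$. If $O$ is a strict real henselization of $X$, then $O[i]$ is strictly henselian. So every point of the real spectrum has a $\ret$-neighborhood $U$ such that $U[i]\to X$ factors through some $X'$. We may thus assume that $\cd_2\leq d$ on $\Et_{X[i]}$. By \cite[Corollary 7.18]{scheiderer}, every $U\in\Et_X$ then satisfies
\[ \cd_2(U_b)\leq\cd_2(U[i]_{\et})+1\leq d+1. \]

The functors $F\mapsto\fib(F\to L_{\ret}F)$ and $F\mapsto\nu^*F$ from $\Sp(\widehat X_{\et})$ to $\Sp(\widehat X_b)$ are $t$-exact and preserve the torsion condition, as one sees after applying $L_{\et}$ and $L_{\ret}$. By \S\ref{sec:conv}(\ref{it:postnikov}), they send $F\to\{\tau_{\leq n}F\}$ to limit diagrams. Also $F\simeq\lim_n\tau_{\leq n}F$, since this holds over $X[i]$. Hence $\kappa_F$ is the limit of the equivalences $\kappa_{\tau_{\leq n}F}$.
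\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:models}]
Sending $P$ to $(L_{\et}P,L_{\ret}P)$, with the structure map \eqref{eq:kappa}, defines a morphism $\Sp(\widehat X_b)\to\Escr(X)$ in $\CAlg(\PrL)$, natural in $X$. Its right adjoint is
\[ \omega'(F,Z,\alpha)=F\times_{\Theta^{\Tate}F}Z. \]
We have $\Escr(X[i])\simeq\Sp(\widehat{X[i]}_{\et})$, and $\pi^*$ has the left adjoint $Y\mapsto(\pi_\sharp Y,0,0)$, which satisfies \eqref{eq:sharp}. So
\[ S^\sigma\otimes(F,Z,\alpha)\simeq(S^\sigma\otimes F,\,Z,\,\Theta^{\Tate}(a)\circ\alpha). \]
This is an autoequivalence, since $S^\sigma$ is \'etale locally $S^1$ and $\Theta^{\Tate}(a)$ is invertible. The universal property of $\Dscr(X)$ yields $Q_X$.

Now repeat the proof of Theorem~\ref{thm:main} for $Q_X$. Observations (1) and (2) hold, and this time the induced adjunctions over $X[i]$ and on $a$-periodic objects are both identities. By the formula for $\omega'$, the analogue of Proposition~\ref{prop:glue} for $(F,Z,\alpha)$ says that the map of presheaves
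\[ \colim_n\,S^{n\sigma}\otimes F\longrightarrow\Theta^{\Tate}F \]
is a $b$-equivalence, where the tensor products are formed in $\Sp(\widehat X_{\et})$. Both sides vanish over $X[i]$. By \eqref{eq:tate}, which holds in any stable presentable $\infty$-category, $L_{\ret}$ sends this map to $\colim_n\kappa_{S^{n\sigma}\otimes F}$. So Lemma~\ref{lem:kappa} gives observation (3) for all objects if $X$ is locally $2$-\'etale finite. For odd $p$ and any $X$, it gives (3) for all objects of the form $W/p$. The unit and counit are therefore equivalences in the first case and $p$-equivalences in the second.
\end{proof}

We end with two examples that explain the shape of our argument. Both involve sheaves that are not bounded above.

\begin{warning}
The functor $L_{\ret}:\Sp(\widehat X_{\et})\to\Sp(\widehat X_{\ret})$ need not commute with base change. Let $X=\mathbb A^1_\RR$, let $F_n$ be the skyscraper sheaf $\FF_2$ at the point $1/n$, and put $F=\prod_{n\geq1}\Sigma^nF_n$. Over $X[i]$ this product is sectionwise a sum, so the pullback of $F$ to the origin is zero. However, an \'etale $X$-scheme with a real point over $0$ has real points over $1/n$ for all large $n$. So the class $(w^n)_n\in\pi_0F(X)$ has nonzero germ in $L_{\ret}F$ at the origin. By Lemma~\ref{lem:kappa} and the norm sequence, base change fails for $\Theta^{\Tate}$ as well.

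Thus \cite[Proposition 3.23 and Corollary 3.24]{es}, which are used there to reduce to real closed fields, require a boundedness hypothesis. Our proof makes no such reduction for the gluing functors.
\end{warning}

\begin{warning}
For general $X$, the functor $C_X$ does not factor through $Q_X$. Let $X=\prod_{n\geq1}\mathbb A^{2n+1}_\RR$. Let $Y_n\subset\mathbb A^{2n+1}_\RR$ be the quadric $\sum x_j^2=-1$, whose complex points are equivariantly homotopy equivalent to $S^{2n}$ with the antipodal action. Let $F_n$ be the constant sheaf $\FF_2$ on the preimage $Z_n\subset X$ of $Y_n$, pushed forward to $X$. Put $F=\prod_n\Sigma^nF_n$.

Each $V\in\Et_{X[i]}$ is pulled back from a complex variety $V_m$ over the first $m$ factors. For $n>m$, the cohomology of $V\times_XZ_n$ is $H^*(V_m)\otimes H^*(S^{2n})$. So the homotopy of $\Sigma^nF_n(V)$ lies within a bounded distance of the degrees $\pm n$, and the product $F$ is also a sum. As $Z_n$ has empty real spectrum, we get $\nu^*F\simeq0$.

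On the other hand, let $U\in\Et_X$ have nonempty real spectrum. It is pulled back from a real variety, which has a real point by the Artin--Lang theorem. So $Y_n$ maps to $U\times_XZ_n$ for all large $n$. Since $w^n\neq0$ in $H^*_{\et}(Y_n;\FF_2)\cong H^*(\RR P^{2n};\FF_2)$, the class $(w^n)_n\in\pi_0F(X)$ is nonzero on $U$. Hence $L_{\ret}F\not\simeq0$.

Let $E\in\SH_{\et}(X)$ correspond to $F$ under Theorem~\ref{thm:et}. By Theorem~\ref{thm:tate} and Lemma~\ref{lem:hyper}, $\omega L_{\ret}E$ is the cofiber of $(\nu^*F)_{hC_2}\to L_{\ret}F$, so $L_{\ret}E\not\simeq0$. Suppose that $C_X$ factored through $Q_X$ in $\CAlg(\PrL)$. Since $E$ is killed by $2$, we have $E\simeq C_XR_XE$, so $E$ would be the image of a triple $(F,Z,\alpha)$. This triple splits as $(F,0,0)\oplus(0,Z,0)$, because $\Theta^{\Tate}F\simeq0$. Then $L_{\ret}E$ would be a summand of $E$. It would be both \'etale local and zero over $X[i]$, hence zero, which is a contradiction.
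\end{warning}

\begin{thebibliography}{Bac21b}

\bibitem[Bac18]{bachmann-ret} T.~Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. 154 (2018), 883--917.

\bibitem[Bac21a]{bachmann-et} T.~Bachmann, \emph{Rigidity in \'etale motivic stable homotopy theory}, Algebr. Geom. Topol. 21 (2021); arXiv:1810.08028.

\bibitem[Bac21b]{bachmann-remarks} T.~Bachmann, \emph{Remarks on \'etale motivic stable homotopy theory}, with an appendix by T.~Bachmann and M.~Hoyois, arXiv:2104.06002.

\bibitem[BS20]{behrens-shah} M.~Behrens and J.~Shah, \emph{$C_2$-equivariant stable homotopy from real motivic stable homotopy}, Ann. K-Theory 5 (2020); arXiv:1908.08378.

\bibitem[BHS20]{bhs} R.~Burklund, J.~Hahn and A.~Senger, \emph{Galois reconstruction of Artin--Tate $\RR$-motivic spectra}, arXiv:2010.10325.

\bibitem[CM21]{clausen-mathew} D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. 225 (2021).

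\bibitem[Cno23]{cnossen} B.~Cnossen, \emph{Twisted ambidexterity in equivariant homotopy theory}, arXiv:2303.00736.

\bibitem[Cox79]{cox} D.~A.~Cox, \emph{The \'etale homotopy type of varieties over $\RR$}, Proc. Amer. Math. Soc. 76 (1979).

\bibitem[ES21]{es} E.~Elmanto and J.~Shah, \emph{Scheiderer motives and equivariant higher topos theory}, Adv. Math. 382 (2021); numbering as in arXiv:1912.11557.

\bibitem[GM95]{greenlees-may} J.~P.~C.~Greenlees and J.~P.~May, \emph{Generalized Tate cohomology}, Mem. Amer. Math. Soc. 113 (1995).

\bibitem[HO16]{heller-ormsby} J.~Heller and K.~Ormsby, \emph{Galois equivariance and stable motivic homotopy theory}, Trans. Amer. Math. Soc. 368 (2016); arXiv:1401.4728.

\bibitem[Hoy14]{hoyois-trace} M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014).

\bibitem[Hoy17]{hoyois-sixops} M.~Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017).

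\bibitem[Hu01]{hu} P.~Hu, \emph{Base change functors in the $\mathbb A^1$-stable homotopy category}, Homology Homotopy Appl. 3 (2001).

\bibitem[Nar16]{nardin} D.~Nardin, \emph{Parametrized higher category theory and higher algebra: Expos\'e IV -- Stability with respect to an orbital $\infty$-category}, arXiv:1608.07704.

\bibitem[Nar17]{nardin-thesis} D.~Nardin, \emph{Stability and distributivity over orbital $\infty$-categories}, Ph.D. thesis, MIT, 2017.

\bibitem[NS18]{nikolaus-scholze} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[Rob15]{robalo} M.~Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. 269 (2015).

\bibitem[Sch94]{scheiderer} C.~Scheiderer, \emph{Real and \'etale cohomology}, Lecture Notes in Math. 1588, Springer, 1994.

\bibitem[SGA4]{sga4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

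\end{thebibliography}

\end{document}
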